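\documentclass[jmp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:group}}
\newtheorem*{introC}{Corollaries \ref{cor:surface} and \ref{cor:cover}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SUU}{\mathcal{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
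\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Realizing $C(d,m)$-cohomology by operator solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-dimensional operator solution of a linear constraint system over $\ZZ/d$ determines a class in Okay's $C(d,m)$-cohomology of a $2$-complex. For every $d$ and every $m\geq4$ we show that this class is a complete homotopy invariant, and we determine the classes that occur: they are those whose multiples all come from projective unitary representations of the fundamental group. The proof computes the universal solution group of $U(m)$, which is a central extension of $SU(m)^{d-1}\rtimes\ZZ/d$ by $d-1$ copies of $K_2(\CC)^+$. It follows that a triangulated torus carries a contextual system in every dimension $m\geq 4$ that is not coprime to $d$. It also follows that a class in $H^2(X,\ZZ/d)$ comes from a system with a finite-dimensional operator solution exactly when it vanishes on a finite cover.
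\end{abstract}

\maketitle

\section{Introduction}

A system of linear equations over $\ZZ/d$ may have no solution and still be solvable by matrices. Put $\omega=e^{2\pi i/d}$, where $d\geq2$. An \emph{operator solution} of $Mx=b$ over $U(m)$ assigns to each variable a unitary matrix $A_i$ with $A_i^d=I$, in such a way that matrices sharing an equation commute and $\prod_iA_i^{M_{ki}}=\omega^{b_k}I$ for all $k$ \cite{CM}. Systems with an operator solution but no scalar solution are called \emph{contextual}. In the topological approach of \cite{ORBR,OR} the variables and equations are the $1$-cells and $2$-cells of a complex $X$. The right-hand side is a cocycle $\tau$, and $[\tau]\in H^2(X,\ZZ/d)$ is the obstruction to a scalar solution. Mermin's square \cite{Mermin} is the case of a torus with $d=2$ and $m=4$.

Okay \cite{Okay} refined this obstruction using commutative $d$-torsion $K$-theory. He defined a set $\Sol(X;d,m)$ of homotopy classes of operator solutions, a cohomology theory $C(d,m)$, and a map
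$$
\hat\theta:\Sol(X;d,m)\to C(d,m)(X).
$$
His main theorem \cite[Thm.~III.5]{Okay} computes the target:
\begin{equation}\label{eq:okay}
C(d,m)(X)\cong H^1\Big(X,\frac{\ZZ/d}{m\ZZ/d}\Big)\oplus H^2(X,(\ZZ/d)_m),
\end{equation}
where $(\ZZ/d)_m$ is the $m$-torsion subgroup. A homomorphism $\cl:C(d,m)(X)\to H^2(X,\ZZ/d)$ recovers $[\tau]$. The resulting statements about linear systems are necessary conditions. For example, contextuality requires $\gcd(d,m)>1$ and $\pi_1X\neq1$ \cite[Cor.~IV.12]{Okay}.

Existence results for odd $d$ are recent. Chung, Okay and Sikora \cite{COS} conjectured that there are no contextual systems in this case. Slofstra and Zhang \cite{SZ} found examples with possibly infinite-dimensional operators, and J.~van Dobben de Bruyn and Roberson found finite-dimensional ones for small odd primes (see the account in \cite{DDZ}). Finite-dimensional examples for all $d$ were given independently in \cite{Ciardo,Frembs,DDZ}, the first two papers building on \cite{HJS}. The sharpest statement is due to Frembs \cite{Frembs}: a contextual system over $\ZZ/d$ with a solution over $U(m)$ exists if and only if $m\geq3$ and $\gcd(d,m)>1$. This decides whether \emph{some} non-zero class on \emph{some} complex is realized.

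For $m\geq4$ we decide this for \emph{each} class on \emph{each} complex. Let
$$
G=\{g\in U(m):\det g\in\mu_d\},\qquad \bar G=G/\mu_d,
$$
where $\mu_d=\langle\omega\rangle$ is embedded as scalar matrices. Every homomorphism $\pi_1X\to\bar G$ has a characteristic class in $C(d,m)(X)$, and we call such classes \emph{flat} (Definition \ref{def:flat}). Flatness involves no commutativity or torsion condition on matrices.

\begin{introA}
Let $d\geq2$ and $m\geq4$, and let $X$ be a finite connected $2$-dimensional complex. Then $\hat\theta$ is a bijection
$$
\Sol(X;d,m)\xrightarrow{\ \cong\ }\{c\in C(d,m)(X):\ kc\text{ is flat for }1\leq k\leq d-1\}.
$$
If $X$ is a simplicial complex, each of these classes is realized by an operator solution on an iterated barycentric subdivision of $X$.
\end{introA}

For $d=2,3$ the condition says just that $c$ is flat. In general the multiples give further obstructions (Example \ref{ex:A6}). We draw two consequences.

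\begin{introC}
\begin{enumerate}
\item If $\Sigma$ is a closed orientable surface of genus $g\geq1$ and $m\geq4$, then
$$\Sol(\Sigma;d,m)\cong C(d,m)(\Sigma)\cong(\ZZ/\gcd(d,m))^{2g+1}.$$
\item A class in $H^2(X,\ZZ/d)$ is realized by a system with a finite-dimensional operator solution if and only if it vanishes on a finite cover of $X$.
\end{enumerate}
\end{introC}

By (1), for $m\geq4$ the systems in Frembs' theorem can always be taken on a triangulated torus, like Mermin's square. Part (2) turns the necessary condition $\pi_1X\neq 1$ into an exact criterion.

The main work is a computation in group theory. Let $\Gamma(d,m)$ have one generator $[A]$ for each $A\in U(m)$ with $A^d=I$, and relations $[A][B]=[AB]$ whenever $AB=BA$. Every operator solution over $U(m)$ lifts to this group, so we call it the \emph{universal solution group}. Groups of this kind are studied in \cite{ACT,COS}. Write $K_2(\CC)^+$ for the subgroup of $K_2(\CC)$ fixed by complex conjugation.

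\begin{introB}
For $d\geq2$ and $m\geq4$ the assignment $[A]\mapsto(A,A^2,\dots,A^{d-1})$ gives a central extension
$$
1\to (K_2(\CC)^+)^{d-1}\to\Gamma(d,m)\to SU(m)^{d-1}\rtimes\ZZ/d\to1,
$$
which splits over the subgroup of tuples of matrices with algebraic entries.
\end{introB}

A presentation due to Dietzel \cite{Dietzel} identifies $\Gamma(d,m)$ with a quotient of the polynomial loop group of $U(m)$. The theorem then becomes a congruence subgroup problem for the ideal $(t^d-1)$. We prove centrality by studying orbits on a sphere, a strategy that goes back to Kneser's work on spin groups \cite{Kneser}. The kernel is identified using the Schur multiplier of $SU(m)$, computed by Sah and by Dupont, Parry and Sah \cite{Sah,DPS}.

Theorem \ref{thm:main} is false for $m=2$. For $m=3$ we prove injectivity and the necessity of the criterion, but sufficiency remains open, so we do not recover the three-dimensional case of \cite{Frembs}. As in the definition of $\Sol(X;d,m)$, the cell structure on $X$ is allowed to vary. We make no claim about the solvability of a fixed system.

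In \S\ref{sec:flat} we describe $C(d,m)$-cohomology by cochains, define flat classes and prove that $\hat\theta$ is injective. The universal solution group is computed in \S\ref{sec:group}. The realization theorem and its applications are proved in \S\ref{sec:real}.

\section{$C(d,m)$-cohomology and flat classes}\label{sec:flat}

This section contains the homotopy theory that we need. Since the objects involved are homotopy invariant, from now on $X$ is a finite connected $2$-dimensional simplicial complex with ordered vertices. Cochains have coefficients in $\ZZ/d$, which we identify with $\mu_d$ by $1\mapsto\omega$. A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

\subsection{Classifying spaces and operator solutions}

We recall the constructions of \cite{Okay}. The space $B(\ZZ/d,U(m))\subset BU(m)$ is the realization of $[n]\mapsto\Hom((\ZZ/d)^n,U(m))$. The group $B\mu_d$ acts freely on it by scalar multiplication, with quotient $\bar B(\ZZ/d,U(m))$. The infinite loop space $\bar B(d,m)$ of $C(d,m)$ is the homotopy quotient of $B\mu_d$ by $B\mu_d$ acting through $m$-th powers. The determinant is equivariant and induces
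$$
\bar\iota_m:\bar B(\ZZ/d,U(m))\to\bar B(d,m);
$$
see \cite[Cor.~III.4, Lem.~III.6]{Okay}. By definition $C(d,m)(X)=[X,\bar B(d,m)]$. Pointed and free homotopy classes agree here, because the target is a connected $H$-space.

Let $U(m)^\delta$ be the unitary group with the discrete topology. We put $\bar B^\delta=\bar B(\ZZ/d,U(m)^\delta)$. This space maps to $\bar B(\ZZ/d,U(m))$ and hence to $\bar B(d,m)$.

An operator solution $T$ of a system with topological realization $X'$ gives a map $f_T:X'\to\bar B(\ZZ/d,U(m))$ \cite[Constr.~IV.4]{Okay}. The set $\Sol(X;d,m)$ consists of the pointed homotopy classes of the composites $X\simeq X'\to\bar B(\ZZ/d,U(m))$, and $\hat\theta$ is composition with $\bar\iota_m$. A class in $C(d,m)(X)$ is \emph{realized} if it is in the image of $\hat\theta$. A class in $H^2(X,\ZZ/d)$ is \emph{realized} if it is in the image of $\cl\circ\,\hat\theta$. We use two features of the construction.
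\begin{enumerate}
\item The map $f_T$ factors through $\bar B^\delta$. Indeed, each closed $2$-cell is mapped into $B(A/\mu_d)$, where $A$ is the finite abelian group generated by $\mu_d$ and the operators of the corresponding equation.
\item For a $2$-cochain $\tau$, the complex $X$ is a topological realization of the system $\delta\beta=\tau$ in an unknown $1$-cochain $\beta$. An operator solution of this system is a labeling of the edges by $d$-torsion unitaries $A_{xy}$ that commute on each triangle $x<y<z$ and satisfy $A_{xy}A_{yz}=\omega^{\tau(xyz)}A_{xz}$. In this case $f_T$ is the simplicial map sending $xy$ to $A_{xy}$ modulo $\mu_d$.
\end{enumerate}

\begin{lem}\label{lem:subdiv}
A class $c\in C(d,m)(X)$ is realized if and only if it lifts to a map $X\to\bar B^\delta$. In that case it is realized by an operator solution as in (2) on an iterated barycentric subdivision of $X$.
\end{lem}
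\begin{proof}
Necessity is (1). Conversely, by simplicial approximation \cite{Kan}, a map from $X$ to the realization of a simplicial set is homotopic to a simplicial map defined on an iterated barycentric subdivision. Apply this to $X\to\bar B^\delta$ and choose a representative $A_{xy}$ for the image of each edge. These matrices are $d$-torsion and commute on each triangle, and $A_{xy}A_{yz}A_{xz}^{-1}\in\mu_d$. They form the required solution.
\end{proof}

\subsection{A cochain description}

We model $B\mu_d$ by the simplicial abelian group $Z^1=Z^1(\Delta^\bullet)$ of normalized $1$-cocycles. It acts freely on the contractible simplicial group $C^1=C^1(\Delta^\bullet)$, so $\bar B(d,m)$ is modeled by $C^1\times_{Z^1}Z^1$. The map $(\beta,a)\mapsto(\delta\beta,m\beta+a)$ identifies this with the simplicial abelian group of pairs $(\tau,\alpha)\in Z^2\times C^1$ such that $\delta\alpha=m\tau$. Under the Dold--Kan correspondence it is the complex $\ZZ/d\xrightarrow{m}\ZZ/d$ in degrees $2$ and $1$. Therefore
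\begin{equation}\label{eq:cochain}
C(d,m)(X)=\frac{\{(\tau,\alpha)\in C^2(X)\times C^1(X):\ \delta\alpha=m\tau\}}{\{(\delta\beta,\,m\beta+\delta\eta):\ \beta\in C^1(X),\ \eta\in C^0(X)\}}.
\end{equation}
We fix the sign of $\cl$ by $\cl[\tau,\alpha]=[\tau]$.

Give the groups $G$ and $\bar G$ of the introduction the discrete topology. Passing to homotopy quotients in $\det:BG\to B\mu_d$ gives a map
$$
\kappa:B\bar G\to\bar B(d,m).
$$
Its restriction to $\bar B^\delta\subset B\bar G$ is the map considered above.

\begin{defn}\label{def:flat}
A class in $C(d,m)(X)$ is \emph{flat} if it lies in the image of
$$\kappa_*:\Hom(\pi_1X,\bar G)=[X,B\bar G]\to C(d,m)(X).$$
\end{defn}

For $\rho:\pi_1X\to\bar G$, the class $\cl(\kappa_*\rho)$ is the pull-back of the class of the central extension $G\to\bar G$.

\begin{lem}\label{lem:flat}
Let $(\tau,\alpha)$ be any representative of $c\in C(d,m)(X)$. Then $c$ is flat if and only if there are matrices $g_{xy}\in U(m)$, one for each edge, such that
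\begin{equation}\label{eq:flat}
g_{xy}g_{yz}=\omega^{\tau(xyz)}g_{xz},\qquad\det g_{xy}=\omega^{\alpha(xy)}
\end{equation}
on all triangles and all edges.
\end{lem}
\begin{proof}
The map $(\beta,g)\mapsto\omega^\beta g$ identifies the $n$-simplices of $C^1\times_{Z^1}BG\simeq B\bar G$ with the labelings of the edges of $\Delta^n$ by elements of $G$ satisfying $g_{xy}g_{yz}\in\mu_d\,g_{xz}$. In this model $\kappa$ sends a labeling to the pair defined by \eqref{eq:flat}. Every map $X\to B\bar G$ is represented by such a labeling of $X$. Hence $c$ is flat if and only if \eqref{eq:flat} is solvable for some representative of $c$.

Now put $D=\diag(\omega,1,\dots,1)$. Replacing $g_{xy}$ by $\omega^{\beta(xy)}D^{-\eta(x)}g_{xy}D^{\eta(y)}$ adds $(\delta\beta,m\beta+\delta\eta)$ to the pair. So the choice of representative does not matter.
\end{proof}

\subsection{Unstable homotopy groups}

\begin{pro}\label{pro:conn}
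For $m\geq2$ the map $\bar\iota_m$ is $3$-connected. Consequently $[X,\bar B(\ZZ/d,U(m))]\cong C(d,m)(X)$, and $\hat\theta$ is injective.
\end{pro}
\begin{proof}
It suffices to show that $\det:B(\ZZ/d,U(m))\to B\mu_d$ is $3$-connected. This map has a section, so we need only show that its source has $\pi_1\cong\ZZ/d$ and $\pi_2=0$.

The components of $\Hom((\ZZ/d)^n,U(m))$ are complex flag manifolds, hence simply connected. The joint spectrum identifies the set of components with the symmetric power $\SP^m(\mu_d^n)$. So the map to the simplicial set of components is $2$-connected in every degree, and bijective in degree $0$. A map that is $(3-n)$-connected in each degree $n$ has a $3$-connected fat realization \cite[Lem.~2.4]{ERW}. Here the degeneracies are inclusions of unions of components, so fat and ordinary realizations are equivalent. Thus $B(\ZZ/d,U(m))\to\SP^m(B\mu_d)$ is $3$-connected.

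Let $Y=S^1\cup_de^2$ be the Moore space, with its $2$-connected map to $B\mu_d$. Up to homotopy equivalence, a $2$-connected map is an inclusion of simplicial sets that is bijective in degrees $\leq2$ (use the relative Eilenberg subcomplex). The functor $\SP^m$ preserves such inclusions, so $\SP^mY\to\SP^m(B\mu_d)$ is $2$-connected. It remains to show that $\pi_1\SP^mY\cong\ZZ/d$ and $\pi_2\SP^mY=0$; compare \cite{KS}.

Let $F_k\subset\SP^mY$ consist of the configurations with at most $k$ points in the open $2$-cell. Since $\SP^k(D^2)\cong D^{2k}$, the space $F_k$ is obtained from $F_{k-1}$ by attaching $D^{2k}\times\SP^{m-k}(S^1)$ along $S^{2k-1}\times\SP^{m-k}(S^1)$. Hence $F_1\to\SP^mY$ is $3$-connected. Multiplication $\SP^j(S^1)\to S^1$ is a homotopy equivalence for $j\geq1$ \cite{Morton}. As $m\geq 2$, the space $F_1$ is therefore equivalent to the double mapping cylinder of the two maps $S^1\times S^1\to S^1$ given by $(a,b)\mapsto a^db$ and $(a,b)\mapsto b$. This is a three-dimensional lens space with fundamental group $\ZZ/d$, and its $\pi_2$ vanishes.
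\end{proof}

\begin{rem}
In particular, every class in $\pi_2\bar B(d,m)$ lifts to $\bar B(\ZZ/d,U(m))$. The non-lifting statement at the end of \cite[\S IV\,E]{Okay}, and \cite[Prop.~IV.6(3)]{Okay} on which it rests, should therefore be read with the discrete topology on the group. We do not use either statement.
\end{rem}

\section{The universal solution group}\label{sec:group}

The presentation of $\Gamma=\Gamma(d,m)$ in the introduction is the standard presentation of $\pi_1B(\ZZ/d,U(m)^\delta)$. The element $J=[\omega I]$ is central of order $d$, and
$$
\pi_1\bar B^\delta=\bar\Gamma:=\Gamma/\langle J\rangle.
$$
In this section we compute $\Gamma$ by comparing it with a loop group.

\subsection{Polynomial loops}

Let $R=\CC[t,t^{-1}]$, regarded as a ring of functions on the unit circle. Pointwise conjugation is an involution $f\mapsto\bar f$ of $R$ and of $\CC(t)$, with $\bar t=t^{-1}$. We write $|f|^2=f\bar f$, and $x^*$ for the conjugate transpose. Inequalities are meant pointwise on the circle. Put
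$$
\UU_n=\{g\in M_n(R):g^*g=I\},\qquad\SUU_n=\{g\in\UU_n:\det g=1\}.
$$
Let $L=\{g\in\UU_m:g(1)=I\}$, so that $\UU_m=L\rtimes U(m)$. For an orthogonal projection $P$ of $\CC^m$ and a scalar $\zeta$ we write $\zeta^P=\zeta P+I-P$. In particular $t^P\in L$.

\begin{lem}[Dietzel \cite{Dietzel}]\label{lem:pres}
The group $L$ is presented by the generators $t^P$ and the relations $t^Pt^Q=t^{P+Q}$ for $PQ=0$.
\end{lem}
\begin{proof}
We include an argument for completeness. Let $\tilde L$ be the group so presented, with generators $s_P$. Let $L^+\subset L$ be the monoid of loops that are polynomial in $t$, and let $g\in L^+$. Then $\det g=t^n$ with $n\geq0$. If $n=0$, then $g^{-1}=g^*$ is polynomial in both $t$ and $t^{-1}$, so $g=I$. If $n>0$, then $g(0)$ is singular. Moreover $g(t^P)^{-1}\in L^+$ if and only if $g(0)P=0$. Hence $g$ is a product of $n$ factors $t^P$ with $P$ of rank one.

We show by induction on $n$ that the corresponding product $\phi(g)$ of the $s_P$ depends only on $g$. Suppose that two factorizations end in $t^{P_1}$ and $t^{P_2}$. Let $Q$ project onto the sum of the images of $P_1$ and $P_2$. Then $g=g_0t^Q$ with $g_0\in L^+$, and by induction both products equal $\phi(g_0)s_{Q-P_i}s_{P_i}=\phi(g_0)s_Q$.

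Thus $\phi:L^+\to\tilde L$ is multiplicative. The element $s_I=\phi(tI)$ is central, and $L=\bigcup_kt^{-k}L^+$. So $\phi$ extends to an inverse of $\tilde L\to L$.
\end{proof}

A vector $x\in R^n$ has \emph{norm} $x^*x$. It is a \emph{unit vector} if its norm is $1$. It is \emph{primitive} if its entries generate the unit ideal, that is, if they have no common zero in $\CC^\times$. Unit vectors are primitive, and primitive vectors have positive norm.

The matrix Fej\'er--Riesz theorem \cite{Rosenblum} states that a Hermitian matrix in $M_n(R)$ that is positive definite on the circle equals $A^*A$ for some $A\in M_n(R)$. We use it in two ways.
\begin{itemize}
\item[(F1)] Every $h\in R$ with $h>0$ equals $f\bar f$ with $f$ and $\bar f$ coprime: take $f$ to have the zeros of $h$ that lie inside the circle. Hence $h$ is the norm of the primitive vector $(f,\bar f)/\sqrt2\in R^2$.
\item[(F2)] Call a finitely generated $R$-submodule $\Lambda\subset\CC(t)^n$ \emph{self-dual} if $\Lambda=\{y\in\CC(t)\Lambda:y^*\Lambda\subset R\}$. Such a module has an orthonormal basis. Indeed, it is free, and its Gram matrix is invertible over $R$ and positive definite, so the factor $A$ is invertible over $R$.
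\end{itemize}
Applying (F2) to the orthogonal complement of a unit vector shows that $\UU_n$ is transitive on unit vectors.

Put $q=t^d-1$. Then $\bar q=-t^{-d}q$ and $q+\bar q=-|q|^2$. For a unit vector $u\in R^m$ define
$$
\nu_u=I+q\,uu^*\in L.
$$
These elements generate a normal subgroup $N$ of $\UU_m$. It is contained in the congruence subgroup $\UU_m(q)=\{g\in\UU_m:g\equiv I\bmod q\}$. By transitivity, the $\nu_u$ are exactly the $L$-conjugates of the elements $(t^P)^d$ with $P$ of rank one.

\begin{lem}\label{lem:quot}
The assignment $t^P\mapsto[\omega^P]$ induces an isomorphism $L/N\cong\Gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:pres} it defines a homomorphism on $L$, and this homomorphism kills $N$. The inverse sends $[A]$, where $A=\sum_j\omega^jP_j$ is the spectral decomposition, to $\prod_j(t^{P_j})^j$. Simultaneous diagonalization shows that this is multiplicative modulo $N$ on commuting pairs.
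\end{proof}

\subsection{Approximation and a Witt theorem}

\begin{lem}\label{lem:approx}
For $n\geq2$ the following homomorphisms are surjective:
\begin{enumerate}
\item reduction $\SUU_n\to SL_n(R/f)$, for $f\in R$ coprime to $\bar f$;
\item evaluation $\SUU_n\to SU(n)^S$, for a finite subset $S$ of the circle.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R_0\subset R$ be the ring of real-valued functions. The traceless skew-Hermitian matrices over $R$ form the real Lie algebra $\mathfrak g=\mathfrak{su}(n)\otimes_\RR R_0$. Let $\mathfrak h\subset\mathfrak g$ be the real span of the elements $g\xi g^{-1}$ with $g\in\UU_n$ and $\xi\in\mathfrak{su}(n)$. We claim that $\mathfrak h=\mathfrak g$.

The space $\mathfrak h$ is invariant under conjugation by $\UU_n$. When an element of $\mathfrak h$ is conjugated by $ge^{s\xi}g^{-1}$, its degree stays bounded in $s$, so we may differentiate within $\mathfrak h$. Thus $\mathfrak h$ is closed under brackets. The representation of $U(n)$ on $\mathfrak{su}(n)$ is absolutely irreducible, so $\mathfrak h=\mathfrak{su}(n)\otimes B$ for a subspace $B\subset R_0$ containing $1$. Closure under brackets makes $B$ a subalgebra. Conjugating $E_{12}-E_{21}$ by $\diag(t,1,\dots,1)$ shows that $B$ contains the real and imaginary parts of $t$. Hence $B=R_0$, as claimed.

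Both targets are connected real Lie groups. In case (1) this holds because $SL_n$ of the finite-dimensional algebra $R/f$ is generated by elementary matrices. In both cases $\mathfrak g$ surjects onto the Lie algebra of the target. For (2) this is trigonometric interpolation. For (1), lift a given traceless matrix over $R/f$ to a traceless matrix $Y$ over $R$ with $Y\equiv0\bmod\bar f$; then $Y-Y^*\in\mathfrak g$ is also a lift.

The images of the one-parameter subgroups $ge^{s\xi}g^{-1}$ therefore have tangent vectors that span the Lie algebra of the target. By the inverse function theorem the image of $\SUU_n$ is an open subgroup, so it is the whole target.
\end{proof}

The next proof combines neighboring lattices with approximation, as in the arithmetic theory of quadratic forms.

\begin{lem}\label{lem:witt}
For $n\geq3$, any two primitive vectors in $R^n$ of the same norm lie in the same $\UU_n$-orbit.
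\end{lem}
\begin{proof}
Write the common norm as $h=f\bar f$ as in (F1). Let $x$ be primitive of norm $h$, and choose $p\in R^n$ with $x^*p=1$. Then $R^n=M\oplus Rp$, where $M=\{y\in R^n:x^*y=0\}$. The orthogonal projection of $p$ to $x^\perp\subset\CC(t)^n$ is $p-x/h$. Put
$$
z=\bar f\,(p-x/h),\qquad\Lambda=M+Rz\subset x^\perp.
$$
Direct computation gives
\begin{equation}\label{eq:z}
z^*z=h\,p^*p-1,\qquad z^*y=f\,p^*y\quad(y\in M),\qquad fz=hp-x\in M.
\end{equation}
In particular, inner products on $\Lambda$ lie in $R$.

We check that $\Lambda$ is self-dual. Let $y\in x^\perp$ satisfy $y^*\Lambda\subset R$. Since $M$ is a direct summand of $R^n$, some vector of $R^n$ has the same inner products with $M$ as $y$ has. Then $y$ is the orthogonal projection of that vector, so $y=y_0+rz/\bar f$ with $y_0\in M$ and $r\in R$. By \eqref{eq:z}, $z^*y\in-r/\bar f+R$. Thus $\bar f$ divides $r$, and $y\in\Lambda$.

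For $y=y_0+rz\in\Lambda$ we have $z^*y\equiv-r\bmod f$. Since $fz\in M$, it follows that
\begin{equation}\label{eq:recover}
M=\{y\in\Lambda:z^*y\in fR\},\qquad R^n=M+R\,(z/\bar f+x/h).
\end{equation}

Now carry out this construction for two vectors $x_1,x_2$. Use (F2) to identify $\Lambda_1$ and $\Lambda_2$ isometrically with $R^{n-1}$. As $z_i^*z_i\equiv-1\bmod f$, the module $(R/f)^{n-1}$ is the direct sum of the span of $z_i$ and the kernel of the row vector $z_i^*$. This kernel is free of rank $n-2\geq1$, because $R/f$ is a product of local rings. Choosing an isomorphism between the two kernels and adjusting its determinant, we find $g_0\in SL_{n-1}(R/f)$ with $g_0z_1=z_2$ and $z_1^*g_0^{-1}=z_2^*$.

By Lemma \ref{lem:approx}(1), $g_0$ lifts to an isometry $g:\Lambda_1\to\Lambda_2$. Both $gz_1-z_2$ and $(gz_1-z_2)^*$ vanish modulo $f$. Hence $gz_1-z_2\in h\Lambda_2$, and \eqref{eq:recover} gives $gM_1=M_2$. Extend $g$ to an isometry of $\CC(t)^n$ by setting $gx_1=x_2$. Then
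$$
gp_1-p_2=(gz_1-z_2)/\bar f\in f\Lambda_2\subset M_2.
$$
Therefore $gR^n=R^n$, which means that $g\in\UU_n$.
\end{proof}

\subsection{Orbits of unit vectors}

\begin{pro}\label{pro:orbit}
Let $m\geq4$. If $v,w\in R^m$ are unit vectors with $v\equiv w\bmod q$, then $w\in Nv$.
\end{pro}
\begin{proof}
Write $v\sim w$ if $w\in Nv$. Since $N$ is normal, this equivalence relation is $\UU_m$-invariant. Call a pair $(v,w)$ of congruent unit vectors \emph{regular} if $(v\wedge w)/q$ is primitive in $\bigwedge^2R^m$. This property is symmetric and $\UU_m$-invariant. Every congruent pair can be moved by $\UU_m$ to the form
\begin{equation}\label{eq:pair}
v=e_1,\qquad w=(a,qx),\qquad a=v^*w\in1+qR,\quad x\in R^{m-1}.
\end{equation}
It is then regular if and only if $x$ is primitive.

\smallskip\noindent\emph{Step 1: classification of regular pairs.} Define
$$
\cA=\{a\in1+qR:\ 1-|a|^2=|q|^2h_a\text{ for some }h_a\in R\text{ with }h_a>0\}.
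$$
The inner product $a$ of a regular pair lies in $\cA$, with $h_a=x^*x$. By (F1) every $a\in\cA$ occurs. By Lemma \ref{lem:witt} with $n=m-1$, the regular pairs with inner product $a$ form a single $\UU_m$-orbit. Call $a\in\cA$ \emph{good} if $v\sim w$ for one such pair, and hence for all of them.

Let $0<\lambda<1$ be a real number and put $\epsilon=\lambda(1-\lambda)$. For $u=\sqrt\lambda\,e_1+\sqrt{1-\lambda}\,e_2$ we have $\nu_ue_1=(1+\lambda q,\,q\sqrt\epsilon,\,0,\dots,0)$. So $b_\lambda=1+\lambda q$ is good. Exchanging the two vectors shows that $\bar b_\lambda$ is good. Note that $|b_\lambda|^2=1-\epsilon|q|^2$.

\smallskip\noindent\emph{Step 2: if $a$ is good, $b\in\{b_\lambda,\bar b_\lambda\}$, and $y\in R$ satisfies $|y|^2<\epsilon h_a$, then $ab+|q|^2y$ is good.}

As $m-2\geq2$, (F1) gives a primitive vector $x'\in R^{m-2}$ of norm $h_a-|y|^2/\epsilon$. Consider the unit vectors
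$$
v=(\bar a,\ q\bar y/\sqrt\epsilon,\ qx'),\qquad w=(b,\ q\sqrt\epsilon,\ 0).
$$
The pairs $(v,e_1)$ and $(e_1,w)$ are regular, with inner products $a$ and $b$. Hence $v\sim e_1\sim w$. Up to sign, the entries of $bx'$ and of $q\sqrt\epsilon\,x'$ are among the coordinates of $(v\wedge w)/q$. They generate the unit ideal, because $b$ and $q$ are coprime. So $(v,w)$ is regular, and $v^*w=ab+|q|^2y$.

\smallskip\noindent\emph{Step 3: if $a_0$ is good, $a_1\in\cA$, and $a_0\equiv a_1\bmod q^2$, then $a_1$ is good.}

First let $a$ be good, let $0<\epsilon\leq1/4$ satisfy $4\epsilon<h_a$, and let $r\in R$ satisfy $|r|\leq\epsilon$. Choose $\lambda$ with $\lambda(1-\lambda)=\epsilon$. By Step 2 with $y=0$, the element $ab_\lambda$ is good, and $h_{ab_\lambda}=h_a+\epsilon|a|^2\geq h_a$. The element $y=r+\epsilon a$ satisfies $|y|^2\leq4\epsilon^2<\epsilon h_{ab_\lambda}$. A second application of Step 2 shows that
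\begin{equation}\label{eq:move}
ab_\lambda\bar b_\lambda+|q|^2(r+\epsilon a)=a+|q|^2r
\end{equation}
is good.

Now write $a_1-a_0=|q|^2r_0$ with $r_0\in R$, and put $a_s=a_0+s|q|^2r_0$ for $0\leq s\leq1$. Then $a_s\in\cA$, with
$$
h_{a_s}=(1-s)h_{a_0}+sh_{a_1}+s(1-s)|q|^2|r_0|^2.
$$
These functions have a common positive lower bound, so a single $\epsilon$ works for all $s$. Choose an integer $n\geq 1$ with $|r_0|/n\leq\epsilon$. Then $n$ moves of the form \eqref{eq:move} lead from $a_0$ to $a_1$.

\smallskip\noindent\emph{Step 4: arbitrary pairs.} Take a pair as in \eqref{eq:pair} and write $a=1+q\ell$. Since $|a|^2\equiv1$ and $\bar q\equiv-q$ modulo $q^2$, we have $\ell\equiv\bar\ell\bmod q$. Thus
$$
j(w)=(\ell(\zeta))_{\zeta\in\mu_d}\in\RR^d.
$$
Replacing $w$ by $\nu_u^{\pm1}w$ adds $\pm(|u_1(\zeta)|^2)_\zeta$ to $j(w)$, where $u_1$ is the first entry of $u$. By Lemma \ref{lem:approx}(2), the tuple $(|u_1(\zeta)|^2)_\zeta$ can be any point of $[0,1]^d$. This cube generates the group $\RR^d$. So we may assume that $j(w)=0$, that is, $a\equiv1\bmod q^2$.

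Write $x=(x_2,x')$ with $x'\in R^{m-2}$. After permuting the last $m-1$ coordinates, we may assume that $x=0$ or $x'\neq0$. For $u=\cos\theta\,e_1+\sin\theta\,e_2$ with $0<\theta<\pi/2$ we have $\nu_uw=(a_\theta,\,qy_\theta,\,qx')$, where
$$
a_\theta\equiv b_{\cos^2\theta}\bmod q^2,\qquad y_\theta=x_2+a\sin\theta\cos\theta+qx_2\sin^2\theta.
$$
We claim that $(y_\theta,x')$ is primitive for some $\theta$. If $x=0$, then $a$ is a unit of $R$, and so is $y_\theta$. If $x'\neq0$, then $x'$ has finitely many zeros $\zeta\in\CC^\times$. At each of them $(a(\zeta),x_2(\zeta))\neq(0,0)$, because $w$ is primitive. So $\theta\mapsto y_\theta(\zeta)$ is a non-zero trigonometric polynomial, and all but finitely many $\theta$ will do.

For such a $\theta$ the pair $(e_1,\nu_uw)$ is regular, and its inner product $a_\theta$ is good by Step 3. Hence $e_1\sim\nu_uw\sim w$.
\end{proof}

\subsection{The central extension}

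In this subsection all groups are discrete and homology is integral. For a field $F$ we have $K_2(F)=H_2(SL(F))$. We quote two results.
\begin{itemize}
\item[(K1)] The group $K_2(F)$ is uniquely divisible if $F$ is algebraically closed \cite{BT}, and it is torsion if $F$ is a number field \cite{Garland}. Hence $K_2(\CC)^+$ is a $\QQ$-vector space and $K_2(\overline\QQ)=0$.
\item[(K2)] For $m\geq2$ the inclusion $SU(m)\subset SL(\CC)$ induces an isomorphism of $H_2(SU(m))$ onto $K_2(\CC)^+$ \cite{Sah,DPS}.
\end{itemize}

Let $\Pi$ be the group of tuples $(g_1,\dots,g_{d-1})\in U(m)^{d-1}$ for which there is a $j\in\ZZ/d$ with $\det g_k=\omega^{jk}$ for all $k$. Define
$$
\Phi:\Gamma\to\Pi,\qquad\Phi[A]=(A,A^2,\dots,A^{d-1}).
$$
Then $\Pi=\Pi^0\rtimes\ZZ/d$, where $\Pi^0=SU(m)^{d-1}$ and the cyclic group is generated by $\Phi[\omega^P]$ with $P$ of rank one. Let $\Pi_\alg\subset\Pi$ consist of the tuples of matrices with entries in $\overline\QQ$.

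\begin{thm}\label{thm:group}
Let $d\geq2$ and $m\geq4$. Then $\Phi$ is surjective, and its kernel $Z$ is central and isomorphic to $(K_2(\CC)^+)^{d-1}$. There is a homomorphism $\sigma:\Pi_\alg\to\Gamma$ such that $\Phi\sigma$ is the inclusion and $\sigma(\Phi(J))=J$.
\end{thm}
\begin{proof}
Under the isomorphism of Lemma \ref{lem:quot}, $\Phi$ sends the class of $g\in L$ to $(g(\omega),\dots,g(\omega^{d-1}))$. By Lemma \ref{lem:approx}(2) with $S=\mu_d$, its image contains $\Pi^0$. So $\Phi$ is surjective, and $Z=\UU_m(q)/N$.

\smallskip\noindent\emph{Centrality.} Let $g\in\UU_m(q)$, and let $P=vv^*$ for a unit vector $v\in\CC^m$. By Proposition \ref{pro:orbit}, $gv=\nu v$ for some $\nu\in N$. Then $\nu^{-1}g$ commutes with $P$. So the class of $g$ in $\UU_m/N$ commutes with $t^P$, and with $\zeta^P$ for all $\zeta\in U(1)$. As $v$ varies, these elements generate $\UU_m$. Hence $Z$ is central in $\UU_m/N=\Gamma\rtimes U(m)$.

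\smallskip\noindent\emph{Abelianization.} Since $SU(m)$ is perfect, $H_1(\Pi)=\ZZ/d$. The conjugation action of $U(m)$ on $H_1(\Gamma)$ is trivial on the image of $Z$, by the previous step. It is also trivial on the quotient $H_1(\Pi)$ by this image. So for $a\in H_1(\Gamma)$ the map $u\mapsto ua-a$ is a homomorphism $U(m)\to H_1(\Gamma)$. It vanishes, because every unitary matrix is a $d$-th power and $d\,H_1(\Gamma)=0$. Thus all the generators $[\omega^P]$ with $P$ of rank one have the same class, and $H_1(\Gamma)\to H_1(\Pi)$ is an isomorphism. The exact sequence
$$
H_2(\Pi)\xrightarrow{\ \partial\ }Z\to H_1(\Gamma)\to H_1(\Pi)
$$
now shows that $\partial$ is surjective.

\smallskip\noindent\emph{The kernel.} The group $\Pi^0$ is perfect, and $\ZZ/d$ acts on it by inner automorphisms. The spectral sequence of the split extension $\Pi=\Pi^0\rtimes\ZZ/d$, the K\"unneth formula and (K2) give
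\begin{equation}\label{eq:H2}
V:=H_2(\Pi)\cong H_2(\Pi^0)\cong(K_2(\CC)^+)^{d-1}.
\end{equation}
By (K1) this is a $\QQ$-vector space, so $H^2(\Pi,V)=\Hom(V,V)$. Let $\tilde\Pi$ be the central extension of $\Pi$ by $V$ whose map $\partial$ is the identity.

A finite subgroup of $\Pi$ has no cohomology in positive degrees with coefficients in $V$, so it lifts uniquely to $\tilde\Pi$. Send $[A]$ to the unique lift of $\Phi[A]$ of finite order. If $A$ and $B$ commute, then $\Phi[A]$ and $\Phi[B]$ generate a finite group, so the relations of $\Gamma$ are respected. We obtain a homomorphism $\Gamma\to\tilde\Pi$ over $\Pi$. By naturality, its restriction $Z\to V$ is a left inverse of $\partial:V\to Z$. Hence $\partial$ is an isomorphism.

\smallskip\noindent\emph{The splitting.} As $Z$ is divisible, $H^2(\Pi_\alg,Z)=\Hom(H_2(\Pi_\alg),Z)$. So it suffices to show that $H_2(\Pi_\alg)\to H_2(\Pi)$ is zero. The target is torsion-free, so by transfer we may replace $\Pi_\alg$ by its subgroup $\Pi_\alg\cap\Pi^0$ of index $d$. Under \eqref{eq:H2}, each of the $d-1$ components of the map then factors through $H_2(SL(\overline\QQ))$, which is zero by (K1). This gives $\sigma$. Finally, $J$ and $\sigma(\Phi(J))$ have finite order and differ by an element of the central torsion-free group $Z$. They are therefore equal.
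\end{proof}

\section{Realization by operator solutions}\label{sec:real}

We now use the splitting $\sigma$ to pass from projective representations to operator solutions, and then apply the resulting criterion.

\subsection{The realization theorem}

\begin{thm}\label{thm:main}
Let $d\geq2$ and $m\geq4$, and let $X$ be a finite connected $2$-dimensional complex. Then $\hat\theta$ is a bijection
$$
\Sol(X;d,m)\xrightarrow{\ \cong\ }\{c\in C(d,m)(X):\ kc\text{ is flat for }1\leq k\leq d-1\}.
$$
If $X$ is a simplicial complex, each of these classes is realized by an operator solution on an iterated barycentric subdivision of $X$.
\end{thm}
\begin{proof}
We may assume that $X$ is simplicial. Injectivity is Proposition \ref{pro:conn}, and the last assertion follows from the first by Lemma \ref{lem:subdiv}.

Suppose that $c$ is realized. By Lemma \ref{lem:subdiv}, after subdividing $X$ there is an operator solution $(A_{xy})$ that solves \eqref{eq:flat} for a representative $(\tau,\alpha)$ of $c$. The matrices commute on each triangle, so $(A_{xy}^k)$ solves \eqref{eq:flat} for $(k\tau,k\alpha)$. Hence $kc$ is flat. (These are the power maps used in \cite{COS}.)

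Conversely, let $c=[\tau,\alpha]$ and suppose that $kc$ is flat for $1\leq k\leq d-1$. By Lemma \ref{lem:flat}, for each $k$ there is a unitary solution $(g^{(k)}_{xy})$ of \eqref{eq:flat} for the pair $(k\tau,k\alpha)$. Unitarity and \eqref{eq:flat} are finitely many polynomial equations in the real and imaginary parts of the entries, with real algebraic coefficients. The real algebraic numbers form a real closed field. By the Tarski--Seidenberg principle we may therefore take all entries in $\overline\QQ$. Then
$$
g_{xy}=(g^{(1)}_{xy},\dots,g^{(d-1)}_{xy})\in\Pi_\alg,\qquad g_{xy}g_{yz}=\Phi(J)^{\tau(xyz)}g_{xz}.
$$
Applying the homomorphism $\sigma$ of Theorem \ref{thm:group} gives
$$
\sigma(g_{xy})\,\sigma(g_{yz})=J^{\tau(xyz)}\,\sigma(g_{xz}).
$$
So the elements $\sigma(g_{xy})$ define a simplicial map $X\to B\bar\Gamma$.

The canonical map $\bar B^\delta\to B\bar\Gamma$ is an isomorphism on $\pi_1$, hence $2$-connected. As $\dim X=2$, our map lifts up to homotopy to a map $f:X\to\bar B^\delta$. The first component of $\Phi$ induces a map $B\bar\Gamma\to B\bar G$, and the composite $\bar B^\delta\to B\bar\Gamma\to B\bar G$ is the inclusion. So, as a map to $B\bar G$, the map $f$ is homotopic to the one defined by $(g^{(1)}_{xy})$. Its composite with $\kappa$ is therefore $c$. By Lemma \ref{lem:subdiv}, $c$ is realized.
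\end{proof}

Complex conjugation in \eqref{eq:flat} shows that $-c$ is flat whenever $c$ is. So only the multiples with $k\leq d/2$ need to be checked, and for $d=2,3$ the realized classes are exactly the flat ones. This is not so for all $d$.

\begin{ex}\label{ex:A6}
Let $d=m=6$, and let $\pi_1X$ be the alternating group $A_6$. The perfect central extension $6.A_6$ has a faithful irreducible representation of degree $6$, while the faithful irreducible representations of $2.A_6$ have degrees $4$, $8$ and $10$ \cite{Atlas}. The first fact gives an embedding $6.A_6\subset SU(6)$ with center $\mu_6$. We obtain a homomorphism $\rho:A_6\to\bar G$ and a flat class $c=\kappa_*\rho$.

Suppose that $3c=\kappa_*\rho'$. The map $H^2(A_6,\ZZ/6)\to H^2(X,\ZZ/6)$ is injective, so the extension class of $\rho'$ is three times that of $\rho$. Hence $\rho'$ lifts to a representation $6.A_6\to U(6)$ that sends $\omega I$ to $\omega^3I=-I$. It factors through $2.A_6$ and is a sum of faithful irreducible representations of that group. This is impossible in degree $6$. So $c$ is flat but is not realized.
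\end{ex}

\subsection{Surfaces}

\begin{cor}\label{cor:surface}
Let $\Sigma$ be a closed orientable surface of genus $g\geq1$, and let $m\geq4$. Then
$$
\Sol(\Sigma;d,m)\cong C(d,m)(\Sigma)\cong(\ZZ/\gcd(d,m))^{2g+1}.
$$
In particular, if $\gcd(d,m)>1$, then some triangulation of the torus carries a system over $\ZZ/d$ that has an operator solution over $U(m)$ and no scalar solution. Each equation of this system has three variables, and each variable occurs in two equations.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:okay}, the first claim follows once every class $[\tau,\alpha]$ is shown to be flat. Let $b\in\ZZ/d$ be the value of $\tau$ on the fundamental class. Since $m\tau=\delta\alpha$, the number $\omega^b$ is an $m$-th root of unity. The cyclic shift matrix and $\diag(1,\omega^b,\dots,\omega^{(m-1)b})$ then have commutator $\omega^{\pm b}I$, with the sign depending on their order. Rescale them to have determinant $1$. Send the first pair of standard generators of $\pi_1\Sigma$ to these matrices, and the other generators to $I$. For one of the two orders this gives a flat class whose image under $\cl$ is $[\tau]$.

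This flat class has a representative $(\tau,\alpha_0)$. Let $(g_{xy})$ be a corresponding solution of \eqref{eq:flat}. The cochain $\alpha-\alpha_0$ is a cocycle. It lifts to an integral cocycle $a$, because $H^2(\Sigma,\ZZ)$ is torsion-free. The matrices $e^{2\pi i\,a(xy)/(dm)}g_{xy}$ then solve \eqref{eq:flat} for $(\tau,\alpha)$.

For the second claim, choose $b\neq0$ with $mb=0$ and a cochain $\tau$ with value $b$ on the torus. Then $m\tau=\delta\alpha$ for some $\alpha$. The class $[\tau,\alpha]$ is realized on a subdivision, and $[\tau]\neq0$ rules out a scalar solution.
\end{proof}

\begin{rem}
The proof of flatness above works for every $m$. For $m=2$ and even $d$ it gives classes on the torus that have non-zero image under $\cl$ and whose multiples are all flat. There are no contextual systems in dimension two \cite{Frembs}, so Theorem \ref{thm:main} fails for $m=2$. The hypothesis $m\geq4$ enters our proof only through Steps 1 and 2 of Proposition \ref{pro:orbit}. We do not know whether that proposition holds for $m=3$.
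\end{rem}

\subsection{Finite covers}

Finally we let the dimension vary. The necessity half of the next statement is the residual finiteness argument that is attributed to Slofstra in \cite{COS}.

\begin{cor}\label{cor:cover}
A class $\gamma\in H^2(X,\ZZ/d)$ is realized over $U(m)$ for some $m$ if and only if it vanishes on a finite cover of $X$. If it vanishes on a cover with $n\geq2$ sheets, then one can take $m=2n$.
\end{cor}
\begin{proof}
If $\gamma$ is realized, then $\gamma=\cl(\kappa_*\rho)$ for some $\rho:\pi_1X\to\bar G$, by Lemma \ref{lem:subdiv} and the inclusion $\bar B^\delta\subset B\bar G$. The preimage $E\subset G$ of $\rho(\pi_1X)$ is a finitely generated linear group, so it is residually finite \cite{Malcev}. Choose a subgroup $E'\subset E$ of finite index with $E'\cap\mu_d=1$. On the finite index subgroup $\rho^{-1}(E'\mu_d/\mu_d)$, the homomorphism $\rho$ lifts to $G$. Hence $\gamma$ vanishes on the corresponding cover.

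Conversely, let $\gamma=[\tau]$, and let $p:\tilde X\to X$ be an $n$-sheeted cover with $p^*\tau=\delta\beta$. If $n=1$ there is a scalar solution, so assume that $n\geq2$. Number the points over each vertex. For an edge $xy$, let $h^{(k)}_{xy}$ be the $n\times n$ monomial matrix with entry $\omega^{k\beta(\tilde x\tilde y)}$ in position $(\tilde x,\tilde y)$ for each lift $\tilde x\tilde y$ of $xy$. Then
$$
h^{(k)}_{xy}h^{(k)}_{yz}=\omega^{k\tau(xyz)}h^{(k)}_{xz},\qquad\big(\det h^{(k)}_{xy}\big)^2=\omega^{k\alpha(xy)},
$$
where $\alpha(xy)=2\sum\beta(\tilde x\tilde y)$, the sum being over the lifts of $xy$. So the matrices $h^{(k)}_{xy}\oplus h^{(k)}_{xy}\in U(2n)$ solve \eqref{eq:flat} for $(k\tau,k\alpha)$. All multiples of $[\tau,\alpha]\in C(d,2n)(X)$ are therefore flat, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} R.~Cleve and R.~Mittal. Characterization of binary constraint system games. In \emph{ICALP 2014}, pages 320--331. Springer, 2014.

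\bibitem{ORBR} C.~Okay, S.~Roberts, S.~D. Bartlett, and R.~Raussendorf. Topological proofs of contextuality in quantum mechanics. \emph{Quantum Inf. Comput.}, 17:1135--1166, 2017.

\bibitem{OR} C.~Okay and R.~Raussendorf. Homotopical approach to quantum contextuality. \emph{Quantum}, 4:217, 2020.

\bibitem{Mermin} N.~D. Mermin. Hidden variables and the two theorems of John Bell. \emph{Rev. Mod. Phys.}, 65:803--815, 1993.

\bibitem{Okay} C.~Okay. Commutative $d$-torsion $K$-theory and its applications. \emph{J. Math. Phys.}, 62:102201, 2021. arXiv:2006.07542.

\bibitem{COS} H.~Y. Chung, C.~Okay, and I.~Sikora. Simplicial techniques for operator solutions of linear constraint systems. arXiv:2305.07974.

\bibitem{SZ} W.~Slofstra and L.~Zhang. Operator solutions of linear systems and small cancellation. Preprint, 2024.

\bibitem{DDZ} J.~van Dobben de Bruyn, R.~van Dobben de Bruyn, and P.~Zeman. Mermin--Peres magic rectangles modulo odd primes. arXiv:2609.20746, 2026.

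\bibitem{Ciardo} L.~Ciardo. Linear equations mod $n$ are pseudo-telepathic. arXiv:2609.14632, 2026.

\bibitem{Frembs} M.~Frembs. A complete classification of the existence of finite-dimensional quantum solutions to inconsistent linear constraint systems. arXiv:2609.16490, 2026.

\bibitem{HJS} J.~Harding, E.~Jager, and D.~Smith. Group-valued measures on the lattice of closed subspaces of a Hilbert space. \emph{Int. J. Theor. Phys.}, 44:539--548, 2005.

\bibitem{ACT} A.~Adem, F.~R. Cohen, and E.~Torres Giese. Commuting elements, simplicial spaces and filtrations of classifying spaces. \emph{Math. Proc. Cambridge Philos. Soc.}, 152:91--114, 2012.

\bibitem{Dietzel} C.~Dietzel. A right-invariant lattice-order on groups of paraunitary matrices. \emph{J. Algebra}, 524, 2019. arXiv:1806.06971.

\bibitem{Kneser} M.~Kneser. Normalteiler ganzzahliger Spingruppen. \emph{J. Reine Angew. Math.}, 311/312:191--214, 1979.

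\bibitem{Sah} C.-H. Sah. Homology of classical Lie groups made discrete, I. Stability theorems and Schur multipliers. \emph{Comment. Math. Helv.}, 61:308--347, 1986.

\bibitem{DPS} J.~L. Dupont, W.~Parry, and C.-H. Sah. Homology of classical Lie groups made discrete, II. $H_2$, $H_3$, and relations with scissors congruences. \emph{J. Algebra}, 113:215--260, 1988.

\bibitem{Kan} D.~M. Kan. On c.s.s. complexes. \emph{Amer. J. Math.}, 79:449--476, 1957.

\bibitem{ERW} J.~Ebert and O.~Randal-Williams. Semisimplicial spaces. \emph{Algebr. Geom. Topol.}, 19:2099--2150, 2019.

\bibitem{KS} S.~Kallel and P.~Salvatore. Symmetric products of two dimensional complexes. \emph{Contemp. Math.}, 407:147--161, 2006.

\bibitem{Morton} H.~R. Morton. Symmetric products of the circle. \emph{Proc. Cambridge Philos. Soc.}, 63:349--352, 1967.

\bibitem{Rosenblum} M.~Rosenblum. Vectorial Toeplitz operators and the Fej\'er--Riesz theorem. \emph{J. Math. Anal. Appl.}, 23:139--147, 1968.

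\bibitem{BT} H.~Bass and J.~Tate. The Milnor ring of a global field. In \emph{Algebraic $K$-theory II}, Lecture Notes in Math. 342, pages 349--446. Springer, 1973.

\bibitem{Garland} H.~Garland. A finiteness theorem for $K_2$ of a number field. \emph{Ann. of Math.}, 94:534--548, 1971.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{Malcev} A.~I. Mal'cev. On isomorphic matrix representations of infinite groups. \emph{Mat. Sbornik}, 8(50):405--422, 1940.

\end{thebibliography}
\end{document}
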